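# On Erasing Polymorphic Sessions and Functions

Claude

*Autonomous unpublished manuscript*

### A Short Route to Inversion and Full Abstraction

**Abstract.** Toninho and Yoshida connected a polymorphic session π-calculus and linear System F by two encodings, and stated that these are mutually inverse and fully abstract. We give a proof that examines the dynamics of one encoding only, after erasing it into the untyped λ-calculus. It uses no behavioural laws for processes and no logical relation.

The statement needs one correction. Barbs observe more than boolean contexts do, and we show that one direction of full abstraction is false as printed. We prove inversion and the other direction with the original observables. We prove both directions once the observables of either calculus are adjusted to match those of the other.

## 1 Introduction

Since Milner's encodings of functions as processes [12], a recurring question has been whether process contexts distinguish exactly the terms that functional contexts do. Types help by restricting the process contexts [5]. The reading of linear propositions as session types [8] is a natural setting for the question, because processes and terms then denote proofs in the same logic.

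Toninho and Yoshida [16] study the polymorphic session calculus Polyπ [7] and a linear System F, called Linear-F. They define an encoding ⟦–⟧ of terms as processes and an encoding ⦇–⦈ of processes as terms. Their main theorem says that the two are mutually inverse and fully abstract for the typed observational congruences.

Their proof reasons equationally about processes. It starts from the soundness of commuting conversions and replication laws. From these it derives a substitution lemma and operational correspondence for ⟦–⟧, and then an induction showing that ⟦⦇P⦈⟧ is equivalent to P.

We avoid all of these steps by using two facts.

1. The composite ⦇⟦M⟧⦈ is *syntactically* M.
2. Erase types and linearity from ⦇P⦈. For closed P, the resulting untyped term is invariant under process reduction up to β-equality. Together with the type of P, it determines the weak barbs of P.

By (2), processes with equivalent terms are congruent. By (1), P and ⟦⦇P⦈⟧ have the *same* term. Inversion on processes therefore needs no induction, and full abstraction follows by translating observers.

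The paper is organised as follows.

- **§2, §3.1 and §3.2** recall the calculi and the encodings, and establish (2). We extend ⦇–⦈ to choice, which [16] does not translate but which process contexts may use.
- **§3.3** derives inversion and full abstraction, for both ways of matching the observables.
- **§4** shows by a counterexample that the observables do need to be matched.

Related work is discussed in **§5**. The appendix contains the complete proofs for §3.

## 2 The Polymorphic Session Calculus

**Syntax.** The processes and types of Polyπ are:

```
P,Q,R ::= x⟨y⟩.P | x(y).P | !x(y).P | x⟨A⟩.P | x(X).P | x.inl;P | x.inr;P
        | x.case(P,Q) | [x↔y] | (P|Q) | (νx)P | 0
A,B,C ::= 1 | A⊸B | A⊗B | !A | ∀X.A | ∃X.A | X | A⊕B | A&B
```

We abbreviate (νy)x⟨y⟩.P to x̄⟨y⟩.P and call ⊕ and & the *additives*. Processes are taken up to structural congruence. This comprises α-conversion, the commutative monoid laws for parallel composition, the usual laws of restriction, and [x↔y] ≡ [y↔x].

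**Operational Semantics.** Reductions, that is, τ-transitions, are generated by the following rules under parallel composition and restriction. Throughout, cases for inr are symmetric to those for inl and are omitted.

```
x⟨y⟩.P | x(w).Q       → P | Q{y/w}
x⟨y⟩.P | !x(w).Q      → P | Q{y/w} | !x(w).Q
x⟨A⟩.P | x(X).Q       → P | Q{A/X}
x.inl;P | x.case(Q,R) → P | Q
(νx)([x↔y] | P)       → P{y/x}          (x ≠ y)
```

**Typing System.** The judgment Ω;Γ;Δ ⊢ P :: z:A has type variables Ω, shared assumptions Γ and linear assumptions Δ. It is *closed* if all three are empty. Figure 1 gives the rules, omitting Ω and Γ when they do not change. Its last column is used in §3.2.

```
rule  premises                         conclusion                      term
id                                     x:A ⊢ [x↔z] :: z:A              x
cut   Δ ⊢ P :: x:A   Δ′,x:A ⊢ Q :: J   Δ,Δ′ ⊢ (νx)(P|Q) :: J           N{M/x}
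cut!  · ⊢ P :: y:A   Γ,u:A;Δ ⊢ Q :: J  Δ ⊢ (νu)(!u(y).P|Q) :: J        N{M/u}
copy  Δ,y:A ⊢ P :: J   (u:A in Γ)      Δ ⊢ ū⟨y⟩.P :: J                 M{u/y}
1R                                     · ⊢ 0 :: z:1                    ⟨⟩
1L    Δ ⊢ P :: J                       Δ,x:1 ⊢ P :: J                  let 1=x in M
!R    · ⊢ P :: y:A                     · ⊢ !z(y).P :: z:!A             !M
!L    Γ,x:A;Δ ⊢ P :: J                 Δ,x:!A ⊢ P :: J                 let !x=x in M
⊸R    Δ,y:A ⊢ P :: z:B                 Δ ⊢ z(y).P :: z:A⊸B             λy.M
⊸L    Δ ⊢ P :: y:A   Δ′,x:B ⊢ Q :: J   Δ,Δ′,x:A⊸B ⊢ x̄⟨y⟩.(P|Q) :: J    N{(x M)/x}
⊗R    Δ ⊢ P :: y:A   Δ′ ⊢ Q :: z:B     Δ,Δ′ ⊢ z̄⟨y⟩.(P|Q) :: z:A⊗B      ⟨M⊗N⟩
⊗L    Δ,y:A,x:B ⊢ P :: J               Δ,x:A⊗B ⊢ x(y).P :: J           let y⊗x=x in M
∀R    Ω,X;Γ;Δ ⊢ P :: z:A               Δ ⊢ z(X).P :: z:∀X.A            ΛX.M
∀L    Δ,x:A{B/X} ⊢ P :: J              Δ,x:∀X.A ⊢ x⟨B⟩.P :: J          M{x[B]/x}
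∃R    Δ ⊢ P :: z:A{B/X}                Δ ⊢ z⟨B⟩.P :: z:∃X.A            pack B with M
∃L    Ω,X;Γ;Δ,x:A ⊢ P :: J             Δ,x:∃X.A ⊢ x(X).P :: J          let (X,x)=x in M
⊕R    Δ ⊢ P :: z:A                     Δ ⊢ z.inl;P :: z:A⊕B            inl M
⊕L    Δ,x:A ⊢ P :: J   Δ,x:B ⊢ Q :: J  Δ,x:A⊕B ⊢ x.case(P,Q) :: J      case(x;M,N)
&R    Δ ⊢ P :: z:A   Δ ⊢ Q :: z:B      Δ ⊢ z.case(P,Q) :: z:A&B        ΛX.λk.case(k;k M,k N)
&L    Δ,x:A ⊢ P :: J                   Δ,x:A&B ⊢ x.inl;P :: J          M{x[A](inl λa.a)/x}
```

*Fig. 1. Typing rules and their terms. J is a right-hand typing, and M and N are the terms of P and Q. All types are well formed, and X is fresh in ∀R and ∃L.*

Derivations are closed under renaming, weakening of Γ and type substitution. The only theorem about processes that we import is termination.

**(F1)** *A well-typed Polyπ process has no infinite reduction sequence* [7].

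**Observational Equivalences.** A *barb* of P records that P can immediately input, output, select a given label or accept a given label on a free channel. It does not record the name or type transmitted. A *weak barb* of P is a barb of some P′ with P →* P′.

**Definition 2.1 (Barbed Congruence).** The relation ≈ is the largest symmetric relation between processes of the same typing that is preserved by typed contexts and satisfies, for closed P ≈ Q:

1. if P → P′, then Q →* Q′ for some Q′ with P′ ≈ Q′;
2. every barb of P is a weak barb of Q.

The relation ≈₁ is defined in the same way, with (2) required only at the type 1⊕1.

Both are equivalences, and ≈ is contained in ≈₁. In either calculus, a typed context is a derivation with a hole, which may be weakened. Only closed processes are observed, as with the closing contexts of [16, Theorem 2.3].

The results of [16] are written with a logical equivalence ≈_L, which is identified there with barbed congruence by a theorem imported from [7]. We work with the congruence itself, and neither use nor reprove that identification (see Remark 4.2).

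## 3 Between Linear-F and Sessions

The types of Linear-F are the additive-free session types, extended with a base type **2**. Its terms are:

```
M,N ::= x | u | λx:A.M | M N | ⟨M⊗N⟩ | let y⊗x=M in N | !M | let !u=M in N
      | ΛX.M | M[A] | pack A with M | let (X,x)=M in N
      | ⟨⟩ | let 1=M in N | T | F
```

The judgment Ω;Γ;Δ ⊢ M : A has the usual natural deduction rules [3,16]. Constructs with two subterms split Δ between them. Shared variables u, the constants and !M require Δ to be empty. The β-rules are:

```
(λx.M) N → M{N/x}            let y⊗x=⟨M⊗M′⟩ in N → N{M/y,M′/x}
(ΛX.M)[A] → M{A/X}           let (X,x)=(pack A with M) in N → N{A/X}{M/x}
let 1=⟨⟩ in N → N            let !u=!M in N → N{M/u}
```

Evaluation ⇓ is call-by-name, in the contexts ℰ ::= [–] | ℰ N | ℰ[A] | let … = ℰ in N. It may also use commuting conversions, which move a let out of such a context. We use two textbook facts.

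**(F2)** *On well-typed terms, β-evaluation preserves typing and terminates, in an introduction form, a constant, or ℰ[v] with v a variable.* Termination is strong normalisation of System F [9], after forgetting linearity.

**(F3)** *Distinct normal forms of the untyped λ-calculus are not β-equal* [4].

As in [16], booleans are Church-encoded before translation:

```
Bool  = ∀X.!X⊸!X⊸X
true  = ΛX.λa.λb.let !u=a in let !v=b in u
false = ΛX.λa.λb.let !u=a in let !v=b in v
```

Inversion would be ill typed otherwise. Thus **2**, T and F occur only in observing contexts.

Let U = ∃X.X, and let W range over the two types 1 and U. A closed term L : **2**⊗W *shows* b ∈ {T,F} if L ⇓ ⟨L₁⊗L₂⟩ and L₁ ⇓ b.

**Definition 3.1 (Contextual Equivalence).** For terms of the same typing, M ≅_W N holds if 𝒞[M] and 𝒞[N] show the same boolean for every closing context 𝒞 of type **2**⊗W.

The relation ≅₁ is the Morris equivalence ≅ of [16], which observes at type **2**. Indeed, the two kinds of context are interchanged by ⟨𝒞⊗⟨⟩⟩ and by let b⊗w=𝒞 in let 1=w in b.

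The relation ≅_U also lets an observer pack away resources that it cannot consume. It is contained in ≅, by the contexts ⟨𝒞 ⊗ pack 1 with ⟨⟩⟩. To treat both cases at once, we write ≈_U for ≈.

### 3.1 Encoding Terms as Processes

**Definition 3.2 (From Linear-F to Polyπ [16]).** If Ω;Γ;Δ ⊢ M : A, then Ω;Γ;Δ ⊢ ⟦M⟧z :: z:A is given by:

```
⟦x⟧z             = [x↔z]                 ⟦u⟧z    = ū⟨x⟩.[x↔z]
⟦λx.M⟧z          = z(x).⟦M⟧z             ⟦M N⟧z  = (νx)(⟦M⟧x | x̄⟨y⟩.(⟦N⟧y | [x↔z]))
⟦ΛX.M⟧z          = z(X).⟦M⟧z             ⟦M[A]⟧z = (νx)(⟦M⟧x | x⟨A⟩.[x↔z])
⟦⟨M⊗N⟩⟧z         = z̄⟨y⟩.(⟦M⟧y | ⟦N⟧z)    ⟦let y⊗x=M in N⟧z   = (νx)(⟦M⟧x | x(y).⟦N⟧z)
⟦pack A with M⟧z = z⟨A⟩.⟦M⟧z             ⟦let (X,x)=M in N⟧z = (νx)(⟦M⟧x | x(X).⟦N⟧z)
⟦!M⟧z            = !z(x).⟦M⟧x            ⟦let !u=M in N⟧z    = (νu)(⟦M⟧u | ⟦N⟧z)
⟦⟨⟩⟧z            = 0                     ⟦let 1=M in N⟧z     = (νx)(⟦M⟧x | ⟦N⟧z)
```

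An introduction is typed by the matching right rule, and an elimination by a cut against the matching left rule. We shall need no operational property of this encoding.

### 3.2 Encoding Processes as Terms

**Definition 3.3 (From Polyπ to Linear-F).** For a derivation D, the term ⦇D⦈ is given by the last column of Fig. 1. Additives are read as the following abbreviations (cf. [6]):

```
A⊕B         = ∀X.!(A⊸X)⊸!(B⊸X)⊸X
A&B         = ∀X.((A⊸X)⊕(B⊸X))⊸X
inl         = λa.ΛX.λl.λr.let !f=l in let !g=r in f a
case(x;M,N) = x[Δ⊸C] !(λx.λỹ.M) !(λx.λỹ.N) ỹ
```

Here C is the type of the branches, ỹ lists their linear variables Δ other than x, and Δ⊸C is the corresponding curried type.

Each row of Fig. 1 preserves typing, and the rows without additives are the encoding of [16]. We write ⦇P⦈ when a derivation of P has been chosen. We do not assume that the choice is irrelevant.

We now erase into the untyped λ-calculus, where we write

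⟨p,q⟩ = λk.k p q,  πᵢ p = p (λa₁.λa₂.aᵢ),  inᵢ = λa.λk₁.λk₂.kᵢ a.

The terms in₁ p and in₂ q are never β-equal. To see this, apply both to λa.s and λa.t, for distinct variables s and t, and use (F3). In particular in₁ ≠β in₂.

**Definition 3.4 (Erasure).**

```
‖x‖ = x      ‖u‖ = u      ‖λx.M‖ = λx.‖M‖      ‖M N‖ = ‖M‖ ‖N‖
‖T‖ = in₁    ‖F‖ = in₂    ‖⟨⟩‖ = λa.a          ‖⟨M⊗N⟩‖ = ⟨‖M‖,‖N‖⟩

‖!M‖ = ‖ΛX.M‖ = ‖M[A]‖ = ‖pack A with M‖ = ‖M‖

‖let y⊗x=M in N‖   = ‖N‖{π₁‖M‖/y, π₂‖M‖/x}     ‖let !u=M in N‖ = ‖N‖{‖M‖/u}
‖let (X,x)=M in N‖ = ‖N‖{‖M‖/x}                ‖let 1=M in N‖  = ‖N‖
```

For a derivation D we put ‖D‖ = ‖⦇D⦈‖, and similarly for ‖P‖. Note that ‖inl‖ = in₁, that ‖inr‖ = in₂, and that

‖case(x;M₁,M₂)‖{inᵢ p/x} =β ‖Mᵢ‖{p/x}.  (∗)

**Lemma 3.5 (Erasure).**

1. *A closed term L : **2**⊗W shows b iff π₁‖L‖ =β ‖b‖.*
2. *If M and N have the same typing and ‖M‖ =β ‖N‖, then M ≅_W N.*

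**Example 3.6.** The processes x(y).z(w).P and z(w).x(y).P, typed by ⊗L and ⊸R, differ by a commuting conversion. Both erase to λw.‖P‖{π₁x/y, π₂x/x}. This is why such conversions play no part in our proof.

The next two lemmas are all that we need to know about how processes run.

**Lemma 3.7 (Invariance).** *If D is a closed derivation of P :: z:C and P → P′, then P′ :: z:C has a closed derivation D′ with ‖D′‖ =β ‖D‖.*

**Lemma 3.8 (Adequacy).** *Let D be a closed derivation of P :: z:C. If C is a sum, then ‖D‖ =β inᵢ v for some v and exactly one i, and the only weak barb of P is the selection of the i-th label on z. Otherwise the weak barbs of P depend only on z:C.*

### 3.3 Inversion and Full Abstraction

By the last two lemmas, having equivalent terms is a relation that meets the conditions of Definition 2.1.

**Lemma 3.9 (Reflection).** *If P and Q have the same typing and ⦇P⦈ ≅_W ⦇Q⦈, then P ≈_W Q.*

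In the results below, M and N share a typing, and so do P and Q. These typings may be open, and they use the types common to the two calculi. The derivations of P and Q are arbitrary and may use additives internally.

**Theorem 3.10 (Inverse).** *⦇⟦M⟧z⦈ = M and ⟦⦇P⦈⟧z ≈ P.*

**Theorem 3.11 (Full Abstraction).** *For both W = 1 and W = U:*

1. *M ≅_W N iff ⟦M⟧z ≈_W ⟦N⟧z;*
2. *P ≈_W Q iff ⦇P⦈ ≅_W ⦇Q⦈.*

The case W = U keeps barbed congruence unchanged, and the case W = 1 keeps Morris equivalence unchanged. Since ≅_U is contained in ≅, we also obtain the following for the original pair of equivalences.

**Corollary 3.12.** *Both encodings are surjective, up to ≈ and ≅ respectively. Moreover, ⟦M⟧z ≈ ⟦N⟧z implies M ≅ N, and P ≈ Q implies ⦇P⦈ ≅ ⦇Q⦈.*

## 4 The Role of the Observables

The converses of the two implications in Corollary 3.12 are also asserted in [16, §3.3]. The proof there assumes that inequivalent processes can be separated by a context of boolean type. However, such a context must consume everything that the process offers, and this can be impossible.

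**Proposition 4.1.** *Let M_b = ⟨b ⊗ pack 1 with ⟨⟩⟩ : Bool⊗U. Then M_true ≅ M_false, but ⟦M_true⟧z ≉ ⟦M_false⟧z.*

*Proof.* The context let b⊗w=[–] in ⟨(b[**2**] !T !F) ⊗ w⟩ separates the terms for ≅_U. By Theorem 3.11 their encodings are not barbed congruent.

For the first claim, note that no term satisfies X;·;y:X ⊢ L : **2**. By (F2), such a term would evaluate to a constant or to ℰ[y]. A constant cannot have the linear assumption y. No elimination applies at type X, and X is not **2**.

Now let 𝒞 be a closing context of type **2**, and evaluate 𝒞[u] for a fresh shared variable u : Bool⊗U. Suppose the result is ℰ[u]. Replace the displayed u by ⟨true ⊗ pack X with y⟩, and every other u by M_true. Eliminations pass on the linear context of their principal premise, so this gives a term of the kind just excluded.

Hence 𝒞[u] evaluates to a constant. By substitution, 𝒞[M_true] and 𝒞[M_false] both evaluate to that constant. ∎

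Since ⦇⟦M_b⟧z⦈ = M_b, both converses fail. Using ≈_L does not rescue them, because its clause for ⊗ would require ⟦true⟧ and ⟦false⟧ to be related.

**Remark 4.2.** There is also a reason to state the theorem for the congruence rather than for the clauses of ≈_L. Suppose the clause for ∃ is read as asking for a candidate relation between the two types actually sent. Then ≈_L is not transitive, so it cannot match any equivalence on terms.

To see this, we adapt an example of Pitts and Stark [14]. At type ∃X.!(X⊸Bool)⊸Bool, take three packages with witnesses ∀Y.Y, 1 and Bool. The first two return true. The third returns whether its argument agrees on true and false. The empty candidate relates the first to the second, and the total candidate relates the second to the third. Between the first and the third only the empty candidate exists. It relates the argument λx.x[Bool] to the identity, and on these the results differ.

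## 5 Related Work and Concluding Remarks

**Encodings between Functions and Sessions.** The closest work is [16], which extends [15]. We know of no independent proof of its theorem, and our comments refer to its arXiv version. Both encodings are due to Toninho and Yoshida, as is the deduction of the second full abstraction statement from the first. The identity ⦇⟦M⟧⦈ = M is implicit in their inversion proof, although they state it only up to ≅. Their operational completeness proof for ⦇–⦈ checks the non-additive principal cuts that appear in Lemma 3.7. Our contribution is to show that this check, made after erasure, can replace all their equational reasoning about processes.

**Adequacy and Configurations.** Deriving equivalences from a compositional, adequate interpretation is a standard method. Atkey [1] applies it to classical linear processes, and Jaramillo, Frumin and Pérez [11] use his semantics to prove full abstraction results. Our appendix lists providers before their clients, as is customary for session-typed configurations (see, e.g., [2]). Its principal reductions are those of [7,8]. Setting resources aside with –⊗U imitates the use of –⊗⊤ in linear logic programming [10].

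**Conclusion.** Inversion and full abstraction follow from a syntactic identity and one table of β-equalities. The two calculi have the same discriminating power once they agree on whether an observer may leave resources unconsumed.

## A Appendix

### A.1 Proofs for §3.2 – Erasure

**Proof of Lemma 3.5.** By induction on terms, erasure commutes with term substitution and ignores type substitution. Each clause of Definition 3.4 combines the erasures of subterms by abstraction, application and substitution. Hence

‖M‖ =β ‖N‖ implies ‖𝒞[M]‖ =β ‖𝒞[N]‖.  (†)

The β-rule for ⊸ erases to a β-step, and the rule for ⊗ erases to uses of πᵢ⟨p₁,p₂⟩ =β pᵢ. The two sides of every other β-rule, and of every commuting conversion, have the same erasure. So evaluation preserves erasure up to =β.

By (F2), L shows some boolean b, and then π₁‖L‖ =β ‖b‖. Since ‖T‖ ≠β ‖F‖, this proves (1). Part (2) follows from (1) and (†). ∎

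### A.2 Proofs for §3.2 – Invariance and Adequacy

We first take apart the outer cuts of a closed derivation. A *configuration* for z:C is a list of derivations Dᵢ of ·;Γᵢ;Δᵢ ⊢ Pᵢ :: xᵢ:Aᵢ, for 1 ≤ i ≤ n. The xᵢ are distinct, xₙ:Aₙ is z:C, and the following conditions hold.

- **(C1)** Each assumption of Dᵢ is some xⱼ with j < i. It is either linear of type Aⱼ, or shared of type B where Aⱼ = !B.
- **(C2)** For j < n, either xⱼ is a linear assumption of one component and is assumed by no other, or it is nowhere a linear assumption and Aⱼ has the form 1 or !B.

The *process* of the configuration is (νx₁…xₙ₋₁)(P₁|…|Pₙ). Its *value* is vₙ, where

vᵢ = ‖Dᵢ‖{v₁/x₁, …, vᵢ₋₁/xᵢ₋₁}.

A closed derivation D is thus a configuration of length one, with value ‖D‖. A configuration is *flat* if no component ends in cut, cut!, 1L or !L.

**Lemma A.1.** *Every configuration has the same process and value as (a) some flat configuration, and (b) some closed derivation.*

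*Proof.* Weakening, 1L and !L change neither the process nor the erasure, and cut erases to substitution.

(a) First rewrite each cut! as a cut of !R against !L, which has the same process and erasure. Then repeatedly replace a component ending in cut by its two premises, choosing the cut name fresh, and replace a component ending in 1L or !L by its premise. Each replacement preserves (C1), (C2), the process and the value. It also removes a rule instance, so the procedure stops.

(b) Let n > 1. Only Dₙ can assume xₙ₋₁. If it does not assume it linearly, then by (C2) we can make it do so with 1L or !L, weakening first if necessary. Weaken the last two components to a common shared context and join them by cut. This gives a shorter configuration with the same process and value. ∎

In a flat configuration, each Pᵢ is 0, a forwarder or a single prefixed process, where a bound output counts as a prefix. The subject of the prefix is xᵢ if Dᵢ ends in a right rule, and is an assumption of Dᵢ otherwise.

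**Proof of Lemma 3.7.** Present D as a flat configuration. As usual for a process in this form (cf. [13]), a reduction either fires a forwarder or synchronises two of the prefixes.

Two components that both assume a name cannot synchronise on it, since by (C2) both would be outputs typed by copy. So the reduction involves a component E that assumes some name x, and the component G that offers x. There are three possibilities.

- E is a forwarder [x↔w]. If w is also restricted, the two ways of firing it give α-equivalent results.
- x is linear, and G and E end in a right and a left rule for its type.
- x is shared, G ends in !R, and E ends in copy.

The table lists these cases. In each, the derivation E′ is assembled from subderivations of G and E by cuts, after any necessary renaming, weakening and type substitution. We write p, q, r for the erasures of P, Q, R.

```
      G              E              E′                    ‖E‖{‖G‖/x}
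id    P              [x↔w]          P{w/x}                p
⊸     x(y).P         x̄⟨y⟩.(Q|R)     (νx)((νy)(Q|P)|R)     r{(λy.p) q/x}
⊗     x̄⟨y⟩.(P|Q)     x(y).R         (νy)(P|(νx)(Q|R))     r{π₁⟨p,q⟩/y, π₂⟨p,q⟩/x}
∀     x(X).P         x⟨B⟩.R         (νx)(P{B/X}|R)        r{p/x}
∃     x⟨B⟩.P         x(X).R         (νx)(P|R{B/X})        r{p/x}
⊕     x.inl;P        x.case(R,R′)   (νx)(P|R)             =β r{p/x}, by (∗)
&     x.case(P,P′)   x.inl;R        (νx)(P|R)             =β r{(λa.a) p/x}, by (∗)
!     !x(y).P        x̄⟨y⟩.R         (νy)(P|R)             r{p/y, p/x}
```

The erasure ‖E′‖ is p in the first row, r{p{q/y}/x} in the second and r{q/x}{p/y} in the third. It is r{p/x} in the next four rows, and r{p/y} in the last. So in every row

‖E‖{‖G‖/x} =β ‖E′‖{‖G‖/x},  (‡)

and only in the last row can x be free in ‖E′‖.

Replace E by E′ and, except in the last row, delete G. Conditions (C1) and (C2) still hold. In the first seven rows, E alone assumed x, and E′ inherits all the other assumptions of G and E, which are offered earlier in the list. In the last row, the copy of P brings only shared assumptions.

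The new configuration has process P′. By (‡), the term vᵢ at the position of E is unchanged up to =β, and therefore so is the value. Lemma A.1(b) now gives D′. ∎

**Proof of Lemma 3.8.** By Lemmas 3.7 and A.1(a), every reduct of P is the process of a flat configuration whose value is β-equal to ‖D‖. Only z can be free in that process. So it has no barbs unless Dₙ ends in a right rule, in which case it has exactly the barbs of Pₙ.

If C is not a sum, these barbs are fixed by z:C. If C is a sum and Pₙ selects the i-th label, then the value has the form inᵢ v. Since in₁ v and in₂ v′ are never β-equal, the index i is the same for all such reducts.

It remains to find one reduct in which Dₙ ends in a right rule. Take an irreducible reduct, by (F1). Suppose some component of its flat configuration does not end in a right rule, and consider the first such component. If it is a forwarder, it can fire. Otherwise it ends in a left rule or copy on some xⱼ. The earlier component Dⱼ ends in a right rule for Aⱼ, so the two can synchronise. Both cases contradict irreducibility. ∎

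### A.3 Proofs for §3.3 – Inversion and Full Abstraction

**Proof of Lemma 3.9.** Let ℛ relate two processes of the same typing when they have derivations D and E with ⦇D⦈ ≅_W ⦇E⦈. This relation is symmetric. We check the remaining conditions of Definition 2.1.

*Contexts.* Each term in Fig. 1 is built from the terms of the premises by term constructors and substitution. Constructors and weakening preserve ≅_W by its definition. Substitution does too, because Lemma 3.5(2) gives

M{N/x} ≅_W (λx.M) N  and  M{N/u} ≅_W let !u=!N in M.

*Reductions.* Let P ℛ Q be closed and let P → P′. Lemmas 3.7 and 3.5(2) give a derivation D′ of P′ with ⦇D′⦈ ≅_W ⦇D⦈. Hence P′ ℛ Q.

*Barbs.* By Lemma 3.8, we need only consider closed processes of a type A⊕B. When W = 1, we need only consider A = B = 1. Let â be the variable a packed at type U if W = U, and a itself if W = 1. Put

𝒞 = [–] [**2**⊗W] !(λa.⟨T⊗â⟩) !(λa.⟨F⊗â⟩).

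If ‖D‖ =β inᵢ v, then ‖𝒞[⦇D⦈]‖ =β ⟨inᵢ,v⟩. By Lemma 3.5(1), 𝒞[⦇D⦈] therefore shows T exactly when i = 1. The same holds for E. So D and E have the same index i, and Lemma 3.8 gives P and Q the same weak barbs. ∎

**Proof of Theorem 3.10.** The first claim is an induction on M, in which each clause of Definition 3.2 is sent back to the constructor it came from. Variables and introductions are immediate from Fig. 1. For eliminations, the induction hypothesis gives

```
⦇⟦M N⟧z⦈           = (x N){M/x}            = M N
⦇⟦M[A]⟧z⦈          = (x[A]){M/x}           = M[A]
⦇⟦let …=M in N⟧z⦈  = (let …=x in N){M/x}   = let …=M in N.
```

Taking M = ⦇P⦈ shows that ⟦⦇P⦈⟧z and P have the same term. Lemma 3.9 with W = U then gives the second claim. ∎

**Proof of Theorem 3.11.**

*Part (1), left to right.* If M ≅_W N, then ⦇⟦M⟧z⦈ = M ≅_W N = ⦇⟦N⟧z⦈. Apply Lemma 3.9.

*Part (1), right to left.* We extend ⟦–⟧ to observers. The type **2** has no elimination form, so typing is preserved if we translate it as the session type W⊸(W⊕W) and put

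⟦T⟧z = z(w).z.inl;[w↔z],  ⟦F⟧z = z(w).z.inr;[w↔z].

These erase to λw.inᵢ w =β inᵢ, for i = 1 and i = 2 respectively. Erasure forgets types, so the induction in the previous proof gives ‖⟦L⟧z‖ =β ‖L‖ for every term L.

For closed L : **2**⊗W, define the closed process

Test(L) = (νx)(⟦L⟧x | x(b).b̄⟨w⟩.([x↔w] | [b↔r])) :: r:W⊕W.

Its erasure is β-equal to (π₁‖L‖)(π₂‖L‖). By Lemmas 3.5(1) and 3.8, Test(L) has the weak barb selecting inl on r exactly when L shows T.

Now suppose ⟦M⟧z ≈_W ⟦N⟧z, and let 𝒞 be a closing context of type **2**⊗W. Definition 3.2 is compositional. So, with bound names suitably chosen, Test(𝒞[M]) and Test(𝒞[N]) are a single typed process context filled with ⟦M⟧z and with ⟦N⟧z. They are therefore related by ≈_W. That relation observes barbs at W⊕W, so they have the same weak barbs. Hence 𝒞[M] and 𝒞[N] show the same boolean.

*Part (2).* Since ≈ is contained in ≈_W, Theorem 3.10 shows that P ≈_W Q iff ⟦⦇P⦈⟧z ≈_W ⟦⦇Q⦈⟧z. By part (1), this holds iff ⦇P⦈ ≅_W ⦇Q⦈. ∎
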